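# Exact Relations between Viscosity and Bond Exchange in Simple Liquids under Shear

Claude

*Autonomous unpublished manuscript*

The relation between the viscosity of a liquid and the lifetime of its local topology, so far known from simulation, is treated analytically. A plastic strain is constructed from atomic connectivity alone. It accounts exactly for steady flow, and it sets a sharp limit on how much of the bond network can survive a given shear. At constant stress the viscosity is expressed exactly through bond events, for any interatomic potential, temperature and stress at which the liquid flows. For thermally activated events the lifetime gives an optimal lower bound on the viscosity at every strain rate.

PACS #: 83.50.Ax, 66.20.Cy, 05.70.Ln

The viscosity of a liquid, $\eta$, is usually calculated from stress fluctuations, which say little about what the atoms do during flow. Iwashita and Egami proposed an atomic picture [1]. In molecular dynamics (MD) simulations of steady shear they found that the Maxwell time, $\tau_M=\eta/G_\infty$, is close to $\tau_{LT}/2$. Here $G_\infty$ is the instantaneous shear modulus and $\tau_{LT}$ is the time in which an atom loses or gains a neighbor. They interpreted this by assuming that the local strain grows linearly and is erased at each such event. A proportionality between viscosity and bond lifetime had been seen by Yamamoto and Onuki [2]. Later simulations in equilibrium gave a ratio of one, rather than one half, above a crossover temperature, and larger ratios below it [3]. For two-dimensional liquids Huang *et al.* found $\eta=2\lambda\rho_0k_BT\tau$, where $\rho_0$ is the number density, $\tau$ is the lifetime and $\lambda$ is a fitted number [4]. Each of these relations is empirical and has its own range of validity. In this letter we derive exact relations which replace them. The central step is to assign a definite strain to every change of a bond.

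We consider $N$ atoms in a periodic cell of volume $V$ with the Lees-Edwards boundary conditions [5]. The flow is along $x$, its gradient is along $z$, and $\gamma(t)$ is the accumulated shear of the cell. Bonds may be defined by a cutoff at the first minimum of the pair-density function, as in Ref. [1], by the Voronoi construction, or by any other rule. We require that bond lengths be bounded and that the network span the cell, meaning that its closed loops wind in two independent directions of the $x$-$z$ plane. The Voronoi network always does so, and can be substituted in any exceptional configuration in which a cutoff network does not.

An *event* is a change of the network, and $n$ is the mean number of bonds lost or formed in one event. We define $1/\tau_{LT}$ as the mean rate at which an atom loses neighbors. This need not equal a lifetime defined by a survival curve [3]. In a steady state atoms gain neighbors at the same rate, so events occur at the rate $\nu=N/(n\tau_{LT})$.

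To measure the strain of the network, imagine displacing the atoms, with the cell and the bonds fixed, until the sum of the squared bond lengths is smallest. This is only a device for analysis and does not affect the dynamics. Let $\mathbf b_\mu$ be the $x$-$z$ part of the resulting vector of bond $\mu$, and define

$$S=\sum_\mu \mathbf b_\mu\mathbf b_\mu^{T},\qquad \gamma_{el}=\frac{S_{xz}}{S_{zz}},\qquad A=\frac{\sqrt{\det S}}{S_{zz}} . \tag{1}$$

An isotropic network has $\gamma_{el}=0$ and $A=1$. The relaxed network is the phantom network of rubber elasticity [6] and the harmonic net of Kotani and Sunada [7]. Kodama and Yoshida called $S$ the tension tensor, noted that it transforms affinely, and used it to model plasticity in elastomers [8]. Here we apply it to a liquid, whose forces have nothing to do with these fictitious springs.

As shown in Supplementary Material, on every trajectory

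$$\gamma=\gamma_{el}+\gamma_{pl}, \tag{2}$$

where $\gamma_{el}$ is bounded and $\gamma_{pl}$ depends only on which atoms, and which of their periodic images, are bonded. Between events, therefore, $\gamma_{el}$ grows at exactly the rate $\dot\gamma$, however non-affine the atomic motion is. For the network as a whole the linear rise assumed in Ref. [1] is an identity. Strain has been decomposed before for foams and tissues [9,10], but the exact two-dimensional decomposition of Ref. [10] contains a correlation term which is not tied to any topological event. Equation (2) has no such term, and holds in two and three dimensions.

We write the jump of $\gamma_{pl}$ in an event as $\varepsilon/N$, so that $\varepsilon$ is the released strain referred to one atomic volume. Cutting a single bond releases

$$\varepsilon=N\,\frac{b_z\,(b_x-\gamma_{el}b_z)}{(1-R)S_{zz}-b_z^2}, \tag{3}$$

where $R$ is the resistance between its ends when every bond is a unit resistor. All quantities refer to the network containing the bond, and forming the bond releases $-\varepsilon$. Strain is thus released both by cutting along the axis of extension and by bonding along the axis of compression. Since $\gamma_{el}$ is bounded, the time average of Eq. (2) gives

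$$n\dot\gamma\,\tau_{LT}=\langle\varepsilon\rangle ,\qquad \frac{\tau_M}{\tau_{LT}}=\frac{n\,\sigma}{G_\infty\langle\varepsilon\rangle}, \tag{4}$$

where $\sigma$ is the shear stress and the average is over events. The relation of Ref. [1] holds precisely when the mean release per bond is $2\sigma/G_\infty$.

Flow also limits how long the network can last. Let $S^\cap$ be the tensor (1) calculated from only those bonds which are present at both times $0$ and $t$. We measure the surviving fraction of the network by

$$C(t)=\frac{(\det S^\cap)^{1/2}}{[\det S(0)\,\det S(t)]^{1/4}} . \tag{5}$$

It lies between zero and one, and is unaffected by bonds which break and form again in between. With $\Gamma(t)=\gamma_{pl}(t)-\gamma_{pl}(0)$, every trajectory obeys

$$\frac1{C(t)}-C(t)\ \ge\ \frac{|\Gamma(t)|}{\sqrt{A(0)A(t)}} . \tag{6}$$

Equality holds when one diagonal of each square of a square network is exchanged for the other. The bond exchange observed in Ref. [1] is in this sense the most economical way to shear. Equations (2)–(6) assume nothing about forces or thermostats, so they apply directly to the simulations of Ref. [1].

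In a steady state in which fluctuations of $\gamma_{el}$ and $A$ are negligible, $\Gamma=\dot\gamma t$. The time $\tau_c$ in which $C$ falls to a level $c$ then satisfies

$$\dot\gamma\,\tau_c\le A\left(c^{-1}-c\right),\qquad \frac{\tau_M}{\tau_c}\ge\frac{\sigma/G_\infty}{A\,(c^{-1}-c)} . \tag{7}$$

As a rough estimate, the loss of one neighbor per atom lowers $C$ by $1/(N_c-2)$, where $N_c$ is the coordination number, or by $3/2$ times as much if the lost bonds lie in the shear plane. With $N_c\approx12$ and $A\approx1$, one neighbor must then be lost within a strain of about 0.2 to 0.3. The largest strain per lifetime implied by the numbers in Ref. [1] is 0.20.

We now show that the bond events determine the stress as well. Let the atoms move under any potential, in contact with a Langevin bath of arbitrarily weak friction, and let a constant stress $\sigma>0$ act on the cell from $t=0$, starting from equilibrium. We assume only that the liquid flows, so that $\gamma(t)\to\infty$ in probability, and that steady-state averages exist. Let $q(t)$ be the largest number $q$ for which

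$$\Big\langle \exp\Big(-q\sum_{k}\varepsilon_k\Big)\Big\rangle\le1, \tag{8}$$

where the sum is over the events up to time $t$ and the average is over trajectories. Combining Eq. (2) with the fluctuation relation for work [11], we find that $q(t)$ has a limit, $q_\infty$, and

$$\sigma=\rho_0k_BT\,q_\infty,\qquad \eta=\rho_0k_BT\,\tau_{LT}\,\frac{n\,q_\infty}{\langle\varepsilon\rangle}. \tag{9}$$

No force and no modulus appears on the right-hand sides. At a given density and temperature the history of atomic connectivity fixes the viscosity exactly, including in the supercooled and shear-thinning regimes.

The average in Eq. (8) is dominated by rare trajectories, but the limit of zero stress is simpler. There the fluidity is given by the Einstein relation for the shear of a stress-free cell [12,13], and Eq. (2) turns it into

$$\eta=\frac{2n\,\rho_0k_BT\,\tau_{LT}}{f\,\varepsilon_0^2},\qquad f=\lim_{t\to\infty}\frac{\big\langle(\sum_k\varepsilon_k)^2\big\rangle}{\big\langle\sum_k\varepsilon_k^2\big\rangle}, \tag{10}$$

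where $\varepsilon_0^2=\langle\varepsilon^2\rangle$. The correlation factor $f$ is one for independent events and is small if events tend to be undone. Equation (10) has the form found in Ref. [4]. For the present definition of the lifetime it identifies the coefficient left undetermined there as $\lambda=n/(f\varepsilon_0^2)$.

The correlations can be eliminated, at the price of an inequality, if the events are thermally activated. By this we mean that they are Markov jumps whose rates obey detailed balance at the instantaneous shear of the cell. This is the usual description of hopping between minima of the energy landscape. The rates may depend in any way on the whole configuration, so disorder, elastic interaction between events and cooperative events are all allowed. For $\dot\gamma>0$, at imposed strain rate or imposed stress, we then have

$$n\dot\gamma\,\tau_{LT}\ \le\ \varepsilon_0\tanh\frac{\sigma\varepsilon_0}{2\rho_0k_BT}, \tag{11}$$

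with $n$, $\tau_{LT}$ and $\varepsilon_0$ measured in the flowing state. Equivalently,

$$\frac{\tau_M}{\tau_{LT}}\ \ge\ \frac{2n\,\rho_0k_BT}{G_\infty\,\varepsilon_0^2}\;\frac{\operatorname{artanh}u}{u},\qquad u=\frac{\langle\varepsilon\rangle}{\varepsilon_0}. \tag{12}$$

The proof combines Eq. (4) with the inequality between entropy production, activity and current of Vo, Van Vu and Hasegawa [14]. With the equality sign, Eq. (11) is Eyring's flow law [15] written in terms of the total event rate. Thus no activated mechanism flows faster than Eyring's at the same stress, event rate and root-mean-square release. At small stress Eq. (11) says that $f\le1$. If bond changes occur in pairs with equal release, $n$ and $\varepsilon_0$ both double and the bound (12) is halved. This is the factor of two which Ref. [3] attributed to bond exchange.

The bound cannot be improved. In Supplementary Material we give a model of bond exchange which attains it along the whole flow curve as $N\to\infty$. In that model $\tau_M/\tau_{LT}$ can take any positive value, so bond exchange by itself does not imply a universal ratio.

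Equations (9) and (10) are derived at controlled stress, and we have not proved that this ensemble is equivalent to the one at fixed strain rate used in Ref. [1]. Equation (11) requires activated events, and need not hold for the instantaneous crossings of a cutoff in a hot liquid. We have not evaluated $\varepsilon$ or $f$ for a particular material. Equation (3) allows this to be done from neighbor lists.

In conclusion, the plastic strain of a liquid can be defined as a function of atomic connectivity. The approximate relation $\tau_M\approx\tau_{LT}/2$ is then replaced by an exact flow law, a sharp limit on the survival of the network, and an exact expression for the viscosity in terms of bond events. For activated flow the lifetime of the local topology and the strain released per event bound the viscosity from below at all strain rates.

## Supplementary Material

### 1. Strain of the network

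The cell matrix $L$ has the columns $(L_x,0,0)$, $(0,L_y,0)$ and $(\gamma L_z,0,L_z)$. Both $\gamma$ and the positions $\mathbf r_i$ are followed continuously, without folding back. A bond $\mu$ joins atom $i$ to the image of atom $j$ labeled by an integer vector $\mathbf m_\mu$, so that

$$\mathbf r_\mu=\mathbf r_j-\mathbf r_i+L\mathbf m_\mu .$$

Regard each Cartesian component of $\mathbf r_\mu$ as a vector indexed by the bonds. Displacing the atoms adds a vector of the form $d_j-d_i$. Let $P$ be the orthogonal projector onto the complement of all such vectors, which is the space of loop currents. The minimization replaces $\mathbf r$ by $P\mathbf r=L\,P\mathbf m$, because $P$ annihilates $\mathbf r_j-\mathbf r_i$. Hence $S$ is the $x$-$z$ block of $LKL^T$, where

$$K=\sum_\mu (P\mathbf m)_\mu(P\mathbf m)_\mu^T$$

depends only on the list of bonds. Multiplying out gives $S_{zz}=L_z^2K_{33}$ and $S_{xz}=L_xL_zK_{13}+\gamma L_z^2K_{33}$. This proves Eq. (2), with

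$$\gamma_{pl}=-\frac{L_xK_{13}}{L_zK_{33}} . \tag{S1}$$

A shear has unit determinant, so $\det S$ and $A$ are also independent of $\gamma$.

Around any closed loop the vectors $\mathbf b_\mu$ add up to the $x$-$z$ part of the lattice vector by which the loop winds. For a spanning network $S$ is therefore positive definite. Some simple loop, of at most $N$ bonds, winds along $z$, and the Cauchy-Schwarz inequality on this loop gives $S_{zz}\ge L_z^2/N$. If bonds are no longer than $r_m$, their number has a finite maximum $N_b$, and $S_{xx}\le N_br_m^2$ because $P$ is a projector. Thus

$$|\gamma_{el}|\le\sqrt{S_{xx}/S_{zz}}\le \frac{r_m\sqrt{NN_b}}{L_z}\equiv\gamma_m,\qquad |\Gamma-\Delta\gamma|\le2\gamma_m, \tag{S2}$$

where $\Delta\gamma=\gamma(t)-\gamma(0)$. Only the finiteness of $\gamma_m$ is used, since long-time limits are taken at fixed $N$. Dividing $N\Gamma=\sum_k\varepsilon_k$ by $t$ gives $N\dot\gamma=\nu\langle\varepsilon\rangle$, which is Eq. (4).

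Removing bond $\mu$ restricts the loop currents to those which vanish on $\mu$, that is, to those orthogonal to $Pe_\mu$, where $e_\mu$ is the unit vector of the bond. If $P_{\mu\mu}=0$ the bond lies on no loop, $S$ is unchanged and $\varepsilon=0$. Otherwise $P$ becomes $P-Pe_\mu e_\mu^TP/P_{\mu\mu}$. Since $R_\mu=1-P_{\mu\mu}$ is the effective resistance,

$$S'=S-\frac{\mathbf b_\mu\mathbf b_\mu^T}{1-R_\mu}. \tag{S3}$$

Substitution into $\varepsilon=N(S_{xz}/S_{zz}-S'_{xz}/S'_{zz})$ gives Eq. (3).

### 2. Survival of the network

Evaluate the tensors $S_0$, $S_t$ and $S^\cap$ of the initial, final and common networks at one and the same value of $\gamma$. This does not change their determinants. By Eq. (S3), $S^\cap\le S_0$ and $S^\cap\le S_t$ as quadratic forms.

Choose a basis in which $S_0$ is the identity and $S_t=\mathrm{diag}(s_1,s_2)$ with $s_1\ge s_2$. The ratio (5) is invariant under this change of basis. Then

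$$\det S^\cap\le S^\cap_{11}S^\cap_{22}\le 1\cdot s_2,\qquad\text{so}\qquad C^2\le\sqrt{s_2/s_1}\le1. \tag{S4}$$

In the original basis, Eq. (1) gives

$$\frac{S}{\sqrt{\det S}}=\frac1A\begin{pmatrix}\gamma_{el}^2+A^2&\gamma_{el}\\ \gamma_{el}&1\end{pmatrix}.$$

At equal $\gamma$ the values of $\gamma_{el}$ for the initial and final networks differ by $\Gamma$. Therefore

$$\sqrt{\frac{s_1}{s_2}}+\sqrt{\frac{s_2}{s_1}}=\frac{\operatorname{tr}(S_0^{-1}S_t)}{\sqrt{\det (S_0^{-1}S_t)}}=\frac{\Gamma^2+A(0)^2+A(t)^2}{A(0)A(t)}\ge2+\frac{\Gamma^2}{A(0)A(t)} . \tag{S5}$$

The function $x+1/x$ decreases on $(0,1]$, so Eq. (S4) shows that $C^2+C^{-2}$ is at least the left-hand side of Eq. (S5). Subtracting 2 and taking the square root gives Eq. (6).

For the case of equality, take one atom in a unit square cell, bonded to its own images along $(1,0)$, $(0,1)$ and $(1,1)$. Exchange the last bond for $(-1,1)$. Then $\det S_0=\det S_t=3$, $\det S^\cap=1$, $A(0)=A(t)=\sqrt3/2$ and $\Gamma=1$. Both sides of Eq. (6) equal $2/\sqrt3$.

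The estimate after Eq. (7), which is not used in any proof, is obtained as follows. By Eq. (S3), removing a bond multiplies $\det S$ by $1-\mathbf b_\mu^TS^{-1}\mathbf b_\mu/(1-R_\mu)$. A connected network satisfies $\sum_\mu\mathbf b_\mu^TS^{-1}\mathbf b_\mu=2$ and $\sum_\mu R_\mu=N-1$. If lost bonds are typical of the $NN_c/2$ bonds, each lowers $\ln\det S$ by about $4/[N(N_c-2)]$. The loss of $N/2$ bonds then lowers $\ln C$ by about $1/(N_c-2)$.

### 3. Stress from the bond events

We use the SLLOD equations [5] for atoms of mass $M$, with an inertia $Q$ assigned to the cell [12]:

$$\dot{\mathbf r}_i=\frac{\mathbf p_i}{M}+\dot\gamma z_i\hat{\mathbf x},\qquad \dot{\mathbf p}_i=-\nabla_iU-\dot\gamma p_{iz}\hat{\mathbf x}-\zeta\mathbf p_i+\boldsymbol\xi_i,\qquad Q\ddot\gamma=V(\sigma-\hat\sigma). \tag{S6}$$

Here $\boldsymbol\xi_i$ is white noise of strength $2M\zeta k_BT$, and $U$ is any periodic potential energy for which the dynamics and the canonical distribution are well defined. The internal stress is given by $V\hat\sigma=\partial U/\partial\gamma-\sum_ip_{ix}p_{iz}/M$, with the derivative taken at fixed $L^{-1}\mathbf r_i$. States which differ only in the labeling of periodic images are identified.

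Let $E$ be the kinetic plus potential energy of the atoms, $H=E+Q\dot\gamma^2/2$, and $\kappa=\sigma V/k_BT$. Without the bath terms, Eq. (S6) conserves phase-space volume and gives $\dot E=V\hat\sigma\dot\gamma$ and $\dot H=V\sigma\dot\gamma$.

The fluctuation relation [11] states that, starting from the distribution proportional to $e^{-H/k_BT}$, the distribution of $\Delta\gamma$ obeys

$$\mathcal P_t(-\Delta\gamma)=e^{-\kappa\Delta\gamma}\,\mathcal P_t(\Delta\gamma). \tag{S7}$$

To verify it here, write the generator of the motion as $\mathcal D+\mathcal B$, the sum of its streaming and bath parts. With the weight $e^{-H/k_BT}$ the adjoints are $\mathcal B^\dagger=\mathcal B$ and $\mathcal D^\dagger=-\mathcal D+\kappa\dot\gamma$. The reversal $\Theta:(\mathbf p_i,\dot\gamma)\to(-\mathbf p_i,-\dot\gamma)$ changes the sign of $\mathcal D$ and preserves $\mathcal B$. Thus $\mathcal L_k=\mathcal D+\mathcal B-k\dot\gamma$ satisfies $\Theta\mathcal L_k^\dagger\Theta=\mathcal L_{\kappa-k}$. Since $\langle e^{-k\Delta\gamma}\rangle=(1,e^{t\mathcal L_k}1)$, this generating function is invariant under $k\to\kappa-k$, which is Eq. (S7).

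Using Eq. (S7) for the negative values of $\Delta\gamma$, we have

$$\langle e^{-k\Delta\gamma}\rangle=\mathrm{Prob}(\Delta\gamma=0)+\Big\langle\big(e^{-k\Delta\gamma}+e^{-(\kappa-k)\Delta\gamma}\big)\mathbf 1_{\Delta\gamma>0}\Big\rangle . \tag{S8}$$

Now let $\Delta\gamma\to\infty$ in probability. For $0<k<\kappa$ the quantity averaged on the right is bounded by 2 and tends to zero, so the whole expression tends to zero. For $k>\kappa$ the second exponential makes it diverge.

By Eq. (S2), $\langle e^{-k\Gamma}\rangle$ differs from $\langle e^{-k\Delta\gamma}\rangle$ by a factor between $e^{-2k\gamma_m}$ and $e^{2k\gamma_m}$, and has the same two limits. It is also convex in $k$ and equal to one at $k=0$. The largest $k$ for which it does not exceed one therefore tends to $\kappa$. Since $k=Nq$, we obtain $q_\infty=\sigma/\rho_0k_BT$. Together with Eq. (4) this proves Eq. (9).

In linear response the Einstein relation [12,13] reads

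$$\frac1\eta=\frac{V}{k_BT}\lim_{t\to\infty}\frac{\langle\Delta\gamma^2\rangle_{\sigma=0}}{2t}. \tag{S9}$$

By Eq. (S2) we may replace $\Delta\gamma$ by $\Gamma$ in the limit. The definition of $f$ gives $N^2\langle\Gamma^2\rangle/t\to f\nu\varepsilon_0^2$, and Eq. (10) follows.

### 4. Lower bound on the viscosity

Let the state $X$ include the list of bonds. We treat two descriptions together.

In the first, $X$ labels a minimum of the energy landscape, $E(X,\gamma)$ is its free energy, $V\hat\sigma=\partial E/\partial\gamma$, and the strain rate is imposed. In the second, $X$ also contains the positions and momenta, $U$ may depend on the bonds, and the atoms follow Eq. (S6) between events. At imposed strain rate the equation for the cell is dropped and $H=E$. At imposed stress $X$ includes $\gamma$ and $\dot\gamma$.

Events leave $\gamma$ and $\dot\gamma$ unchanged, and their rates satisfy

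$$e^{-E(X)/k_BT}\,W(X\to X')=e^{-E(X')/k_BT}\,W(X'\to X). \tag{S10}$$

We assume a steady flow in which $\sigma$, $\nu$ and $\varepsilon_0$ are finite and $\langle\gamma_{el}\rangle$ stays bounded. The last condition is all that Eq. (4) needs.

Let $\Pi_t(X)$ be the distribution of states, and let $F=\langle H\rangle+k_BT\langle\ln \Pi_t\rangle$ be finite initially. It is bounded below by the equilibrium free energy, which is constant at imposed stress and periodic in $\gamma$ at imposed strain rate.

Streaming conserves $\langle\ln\Pi_t\rangle$ and changes $\langle H\rangle$ by the work done, whose long-time rate is $V\sigma\dot\gamma$. The bath preserves the canonical distribution and therefore cannot increase $F$. By Eq. (S10) the events change $F$ at the rate $-k_BT\,\Sigma$, where

$$\Sigma=\sum J\ln\frac{J}{\tilde J},\qquad J(X,X')=\Pi_t(X)W(X\to X'),\qquad \tilde J(X,X')=J(X',X).$$

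Sums run over ordered pairs of states, and are integrals for continuous variables. From here on they also include an average over the time interval $[0,t]$, and we let $t\to\infty$ at the end. Because $F$ is bounded below,

$$V\sigma\dot\gamma/k_BT\ \ge\ \Sigma . \tag{S11}$$

Put $a=(J+\tilde J)/2$ and $w=(J-\tilde J)/(J+\tilde J)$. Under exchange of $X$ and $X'$, $a$ is even, while $w$ and $\varepsilon=N[\gamma_{el}(X)-\gamma_{el}(X')]$ are odd. Using Eq. (4),

$$\sum a=\nu,\qquad \sum a\varepsilon^2=\nu\varepsilon_0^2,\qquad \sum aw\varepsilon=N\dot\gamma,\qquad \Sigma=2\sum a\,w\operatorname{artanh}w .$$

Define $w_0^2=\nu^{-1}\sum aw^2$. The Cauchy-Schwarz inequality gives $N\dot\gamma\le\nu\varepsilon_0w_0$, that is, $w_0\ge u$. The function $w\operatorname{artanh}w=\sum_{j\ge1}w^{2j}/(2j-1)$ is increasing and convex in $w^2$. Jensen's inequality then gives, as in Ref. [14],

$$\Sigma\ \ge\ 2\nu\,w_0\operatorname{artanh}w_0\ \ge\ 2\nu\,u\operatorname{artanh}u=\frac{2N\dot\gamma}{\varepsilon_0}\operatorname{artanh}u. \tag{S12}$$

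Equations (S11) and (S12) yield $\sigma\ge(2\rho_0k_BT/\varepsilon_0)\operatorname{artanh}u$. Since $u=n\dot\gamma\tau_{LT}/\varepsilon_0$, this is Eq. (11). Dividing by $G_\infty\dot\gamma\tau_{LT}$ gives Eq. (12).

### 5. A model which attains the bound

Consider a stack of $N$ atomic planes of spacing $h$, represented by a column of $N$ atoms in a cell of width $\ell$. Each atom is bonded to its own images within its plane and to one image of the atom above it. An event exchanges the latter bond for a bond to the next image along $x$, so $n=2$.

Let $m$ be the net number of forward exchanges. In the relaxed network the $N$ bonds between planes are all equal to $(\gamma h-m\ell/N,\ h)$. Hence $\gamma_{el}=\gamma-m\varepsilon_0/N$, with $\varepsilon_0=\ell/h$.

Take $E=G_\infty V\gamma_{el}^2/2$, so that $\hat\sigma=G_\infty\gamma_{el}$. Let $m\to m\pm1$ occur at the rates

$$W_\pm=\frac{N}{2\tau}\,\frac1{1+e^{\Delta E_\pm/k_BT}},\qquad \Delta E_\pm=\mp\frac{\hat\sigma\varepsilon_0}{\rho_0}+\frac{G_\infty\varepsilon_0^2}{2\rho_0N}.$$

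These rates satisfy Eq. (S10). As $N\to\infty$, $(W_++W_-)/N\to 1/2\tau$, so that $\tau_{LT}=\tau$. The jumps of $\gamma_{el}$ are of order $1/N$ and occur at a rate of order $N$. Its fluctuations therefore vanish as $N^{-1/2}$, and

$$\frac{d\gamma_{el}}{dt}=\dot\gamma-\frac{\varepsilon_0}{2\tau}\tanh\frac{G_\infty\gamma_{el}\,\varepsilon_0}{2\rho_0k_BT}. \tag{S13}$$

For every $0<\dot\gamma<\varepsilon_0/2\tau$ this equation has a unique, globally stable fixed point, at which Eq. (11) is an equality. At small strain rate $\tau_M/\tau_{LT}=4\rho_0k_BT/(G_\infty\varepsilon_0^2)$, which takes every positive value as $G_\infty$ is varied.
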